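\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Sharp particle scaling for the particle Gibbs sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The particle Gibbs (PG) sampler uses $N$ particles to update a state trajectory of length $T$. For non-compact models such as the stochastic volatility model, Lindsten, Douc and Moulines proved that its convergence rate stays bounded away from zero when $N=T^{1+c}$, for any $c>0$. We determine the exact orders. For the stochastic volatility model with the bootstrap proposal we show that:
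\emph{(i)} the spectral gap is bounded away from zero in probability if and only if $N$ grows at least linearly in $T$, and
\emph{(ii)} under nonnegative autocorrelation, the worst-case total variation distance after a fixed number of iterations tends to zero if and only if $N/(T\ln T)\to\infty$.
These statements rest on non-asymptotic results for arbitrary models with positive bounded weights: a lower bound on the spectral gap, a Poisson approximation of the distance to stationarity, and a model-free upper bound on the spectral gap.

\vspace{1ex}
\noindent\textit{Keywords:} Particle Gibbs, Conditional sequential Monte Carlo, Spectral gap, Uniform ergodicity, State space models
\end{abstract}

\section{Introduction}

The posterior law of the hidden states $X_{0:T}$ of a state space model given the observations $Y_{0:T}$ is called the joint smoothing distribution (JSD). It can rarely be sampled directly. \citet{ADH} showed that a particle filter in which one trajectory is held fixed defines a Markov kernel that leaves the JSD invariant. This is the particle Gibbs (PG) kernel. One iteration with $N$ particles costs $O(NT)$, so it matters how quickly $N$ has to grow with $T$.

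\citet{CS} proved that the PG kernel is uniformly ergodic. \citet{LDM} and \citet{ALV} obtained explicit minorization constants and deduced that $N\propto T$ suffices under strong mixing conditions. \citet{DKP} gave expansions in $1/N$ and sharp contraction estimates for weights bounded above and below, and \citet{KS} gave a perturbative proof of the linear scaling. Under strong mixing, blocking \citep{SLM} and backward sampling \citep{LSV,KLSV} even allow $N$ to stay fixed. We study the original kernel, without these modifications.

Strong mixing fails for the standard non-compact models, including linear Gaussian ones. For such models the best scaling result we know is Theorem~6 of \citet{LDM}. Under a moment assumption of order $\alpha<1$, it shows that the minorization constant is bounded away from zero in probability if $N\sim T^{1/\alpha'}$ with $\alpha'<\alpha$. In both of their examples this gives $N=T^{1+c}$ for every $c>0$. It leaves open whether superlinear growth is needed.

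We show that the answer depends on the notion of convergence. A minorization constant pays for the largest possible weight at every time step. The spectral gap pays only for the typical weight at each step, measured by a $\chi^2$ divergence, and for the largest weights within short time windows. For the stochastic volatility model these costs are of order $T\ln T$ and $T$, respectively, and we prove that both orders are exact. In particular, the linear scaling cannot be obtained from a minorization by the JSD. For the other example of \citet{LDM} we reduce $T^{1+c}$ to $T\ln T$. We also prove that linear growth is necessary for every model with a non-atomic initial state.

Our starting point is the use of Jensen's inequality in \citet{LDM}. Their proof, like that of \citet{ALV}, discards all outcomes in which the new trajectory meets the reference. We keep these partial updates, and estimate their contribution by a weighted martingale inequality.

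Sections~\ref{sec:notation} and~\ref{sec:pg} fix the notation and define the sampler. Section~\ref{sec:main} states the general results and Section~\ref{sec:examples} applies them. The three theorems are proved in Sections~\ref{sec:proof1}--\ref{sec:proof3}.

\section{Notation and problem statement}\label{sec:notation}

We write $\|f\|$ for the supremum norm and $\tv{\nu-\nu'}=\sup_D|\nu(D)-\nu'(D)|$. On a standard Borel space, let $M_0$ be a probability measure, $M_1,\dots,M_T$ Markov kernels, and $G_0,\dots,G_T$ strictly positive bounded functions. Define $\eta_0=M_0$ and $\eta_{t+1}(f)=\eta_t(G_tM_{t+1}f)/\eta_t(G_t)$. Multiplying $G_t$ by a constant does not change the sampler, so we normalize $\eta_t(G_t)=1$. The target is the probability measure
\[
\pi(\rd x_{0:T})=\prod_{t=0}^T M_t(x_{t-1},\rd x_t)G_t(x_t),\qquad M_0(x_{-1},\cdot):=M_0 .
\]
For $s<t\le T$ put $Q_{s,t}f=G_sM_{s+1}(G_{s+1}\cdots M_{t-1}(G_{t-1}M_tf))$, and let
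\[
h_{s,t}=Q_{s,t}1,\qquad h_s=h_{s,T+1}=Q_{s,T}G_T,\qquad h_T=h_{T,T+1}=G_T .
\]
Then $\eta_sQ_{s,t}=\eta_t$, $Q_{s,t}h_t=h_s$ and $\eta_s(h_{s,t})=1$. The time-$t$ marginal of $\pi$ is $\pi_t=h_t\eta_t$. Our bounds involve
\[
b_{s,t}=\|h_{s,t}\|,\qquad b_t=\|h_t\|,\qquad \chi_t=\eta_t(h_t^2),\qquad
\Delta_{s,t}=\sup_{\|f\|\le1}\|Q_{s,t}f-h_{s,t}\,\eta_t(f)\| .
\]
Note that $1\le\chi_t\le b_t$. The quantity $\Delta_{s,t}$, defined for $s<t\le T$, measures the forgetting of the filter.

Now consider a state space model with initial law $\mu$, transition kernel $M$ and observation density $g(x,y)$ with respect to a measure $\rd y$. The bootstrap proposal corresponds to $M_0=\mu$, $M_t=M$ and $G_t\propto w_t:=g(\cdot,Y_t)$. Then $\pi$ is the JSD and $\eta_t$ is the law of $X_t$ given $Y_{0:t-1}$. A proposal depending on $Y_t$ is covered by taking $(x_{t-1},x_t)$ as the state and $w_t$ as the importance weight. In both cases
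\begin{equation}\label{eq:h-hmm}
h_{s,t}=\frac{w_s\;p(Y_{s+1:t-1}\mid X_s=x_s)}{p(Y_{s:t-1}\mid Y_{0:s-1})},
\end{equation}
which depends on the data only through $Y_{0:t-1}$.

\section{The particle Gibbs sampler}\label{sec:pg}

Let $N\ge2$ and $n=N-1$. Given a reference path $x=x_{0:T}$, the sampler builds paths $\zeta^i_{0:t}$, $1\le i\le N$, with endpoints $\zeta_t^i$. The last one is always $\zeta^N_{0:t}=x_{0:t}$. At time $0$ the other $n$ are drawn independently from $M_0$. At time $t\ge1$ each of them independently selects a path $\zeta^j_{0:t-1}$, $1\le j\le N$, with probability proportional to $G_{t-1}(\zeta^j_{t-1})$, and extends it by a draw from $M_t(\zeta^j_{t-1},\cdot)$. The output is $\zeta^i_{0:T}$ with probability proportional to $G_T(\zeta_T^i)$. Its law is the PG kernel $P(x,\cdot)$. We write $\cF_t$ for the history of the particles up to time $t$.

In the ordinary particle filter all $N$ paths are generated by the random rule. For that filter let
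\[
\Gamma_t(f)=\Big(\prod_{s<t}\frac1N\sum_{i=1}^NG_s(\zeta_s^i)\Big)\frac1N\sum_{i=1}^Nh_t(\zeta_t^i)f(\zeta^i_{0:t}).
\]
The extended target construction of \citet{ADH}, or equivalently the duality formula of \citet{DKP}, gives for bounded $f,f'$
\begin{equation}\label{eq:duality}
\pi(f\,Pf')=\E\big[\Gamma_T(f)\Gamma_T(f')/\Gamma_T(1)\big].
\end{equation}
In particular $P$ is a self-adjoint nonnegative operator on $L^2(\pi)$. We study
\begin{gather*}
\epsilon=\max\{c: P(x,\cdot)\ge c\,\pi\text{ for all }x\},\qquad d(k)=\sup_x\tv{P^k(x,\cdot)-\pi},\\
\Gap=\inf_f\frac{\mathcal E(f)}{\Var_\pi f},\qquad \mathcal E(f)=\frac12\iint\pi(\rd x)P(x,\rd y)(f(x)-f(y))^2 .
\end{gather*}
The exact geometric rate of convergence in $L^2(\pi)$ is $1-\Gap$. The asymptotic variance of an ergodic average of $f$ is at most $(2/\Gap-1)\Var_\pi f$. Finally, $\Gap\ge\epsilon$ and $d(k)\le(1-\epsilon)^k$.

\section{Main results}\label{sec:main}

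We first give bounds for a fixed observation record. We then let $T$ grow, with random observations.

\subsection{Spectral gap and distance to stationarity}

Call an integer $L\ge1$ a \emph{memory length} if
\[
\Delta_{s,t}\,b_t^2\le 1/2\qquad\text{whenever } 0\le s,\quad s+L\le t\le T .
\]
One always exists, since $L=T+1$ qualifies. Put
\[
\chi=\frac1n\sum_{t=0}^T\chi_t,\qquad
\gamma^2=\frac1{n^2}\sum_{|s-t|<L}b_sb_t,\qquad
R=\sum_{k\ge1}\Big(\frac3n\Big)^{k+1}\sum b_{t_0,t_1}\cdots b_{t_{k-1},t_k}\,b_{t_k}.
\]
The sum in $\gamma^2$ is over ordered pairs and includes $s=t$. The inner sum in $R$ is over $0\le t_0<\dots<t_k\le T$ with all gaps $t_{i+1}-t_i<L$. Finally, let
\[
\delta=\min_{L}\,(\chi+\gamma+\gamma^2+R),\qquad S(x)=\frac1n\sum_{t=0}^Th_t(x_t),\qquad S_*=\frac1n\sum_{t=0}^Tb_t ,
\]
where the minimum is over memory lengths.

\begin{theorem}\label{thm:main}
For all $T\ge0$ and $N\ge2$:
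\begin{enumerate}[label=(\roman*)]
\item $\epsilon\ge e^{-\delta-2S_*}$.
\item $\Gap\ge e^{-15\delta}\,(1+4\sqrt\delta)^{-2}$.
\item If $\pi_0$ has no atoms, then for every path $x$ and every $k\ge1$,
\[
\Big|\,\tv{P^k(x,\cdot)-\pi}-\PP\big(\mathrm{Poisson}(S(x))\ge k\big)\Big|\le 11k\delta .
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof1}, and the idea is as follows. Traced backwards from time $T$, the new path joins the reference at time $t$ at a rate comparable to $h_t(x_t)/n$. Each iteration therefore replaces a final segment of the reference whose contribution to $S(x)$ is roughly a standard exponential variable. This explains (iii). A path with large $S(x)$ is rarely replaced in one step, but it is worn away steadily. This is why $S_*$ does not appear in (ii).

\begin{remark}
Theorem~1 of \citet{LDM} states that $\epsilon\ge\prod_t\{1+(2B_{t,T}-1)/n\}^{-1}$, where $B_{t,T}\ge\max_u b_{t,u}$. That bound degenerates whenever $S_*\to\infty$. Parts (ii) and (iii) remain informative in this regime, because $\delta$ can be much smaller than $S_*$.
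\end{remark}

\subsection{A necessary condition}

The next result needs no mixing assumption. It is proved in Section~\ref{sec:proof2}.

\begin{theorem}\label{thm:necessary}
If $\pi_0$ has no atoms, then for all $T\ge0$, $N\ge2$ and $k\ge1$,
\[
\Gap\le\frac{8N}{8N+T+1},\qquad d(k)\ge\frac12\Big(\frac{T+1}{8N+T+1}\Big)^k .
\]
\end{theorem}

\subsection{Moment assumptions}

Consider a family of state space models indexed by $\theta\in\Theta$, with laws $\PP^\theta$. We assume that there are $C<\infty$ and $\rho\in(0,1)$ such that the following hold for all $\theta$, $T$ and time indices. All quantities are computed with the parameter $\theta$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\E^\theta[\chi_t]\le C$.
\item\label{H2} $\PP^\theta(b_{s,t}>v\mid Y_{0:s-1})\le C/v$ for $s<t\le T+1$ and $v>0$.
\item\label{H3} $\PP^\theta(b_s\wedge b_t>v)\le C/(v\ln^3v)$ for $s\neq t$ and $v\ge2$.
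\item\label{H4} $\E^\theta[1\wedge\Delta_{s,t}]\le C\rho^{t-s}$.
\end{enumerate}
These conditions allow $\E^\theta[b_t]=\infty$, as happens in the stochastic volatility model.

The sampler is run with a deterministic parameter $\theta_T$. The data $Y_{0:T}$ may have any law $\mathbb Q_T$ that is \emph{contiguous} to $\PP^{\theta_T}$, meaning that $\PP^{\theta_T}(Y_{0:T}\in D_T)\to0$ implies $\mathbb Q_T(D_T)\to0$. Bounded Kullback--Leibler divergence implies contiguity. Hence this includes the misspecified setting of \citet[Theorem~6]{LDM}, for which that divergence is bounded in their Section~7.

\begin{theorem}\label{thm:scaling}
Assume \ref{H1}--\ref{H4} and contiguity, and let $\liminf N_T/T>0$. Then, under $\mathbb Q_T$,
\begin{equation}\label{eq:orders}
\delta=O_P(T/N_T),\qquad S_*=O_P(T\ln T/N_T).
\end{equation}
Consequently:
\begin{enumerate}[label=(\roman*)]
\item $1/\Gap$ is bounded in probability, and $\Gap\to1$ in probability if $N_T/T\to\infty$.
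\item $1/\epsilon$ is bounded in probability if $\liminf N_T/(T\ln T)>0$, and $\epsilon\to1$ in probability if $N_T/(T\ln T)\to\infty$.
\end{enumerate}
\end{theorem}

Our assumptions differ from those of \citet{LDM}, and we do not claim that theirs imply linear scaling. The following weaker statement needs no forgetting condition. Both results are proved in Section~\ref{sec:proof3}.

\begin{proposition}\label{prop:noforget}
Suppose that $M(x,\cdot)\le\lambda$ for all $x$ and some measure $\lambda$, and that $\|w_t\|\le\bar w(Y_t)$ for all $t$. For a measurable set $\mathsf K$ of observations put
\[
\Upsilon(\mathsf K)=\int_{\mathsf K}\bar w(y)\,\rd y\;\Big(1\vee\int_{\mathsf K}\lambda(g(\cdot,y))\,\rd y\Big).
\]
Then, under the law of the model, $\E[\epsilon^{-1}\one\{Y_{0:T}\in\mathsf K^{T+1}\}]\le(1+2\Upsilon(\mathsf K)/n)^{T+1}$.
\end{proposition}

\section{Examples}\label{sec:examples}

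Throughout this section we use the bootstrap proposal. The constants $c,C>0$ may change from line to line, but do not depend on $\theta$, on time indices or on the data. We begin with some standard facts about log-concave densities; the concavity used in (c) is from \citet{Bobkov}.

\begin{lemma}\label{lem:lc}
Let $\xi$ have a positive, $C^1$, log-concave density $p$ on $\mathbb R$ with mode $m$. Then:
\begin{enumerate}[label=(\alph*)]
\item $p(z)\le\|p\|e^{1-\|p\||z-m|}$. Hence $|z-m|\,p(z)\le1$ and $\E|\xi-m|\le2e/\|p\|$.
\item $1/\|p\|\le4\E|\xi-z|$ for every $z$.
\item $\PP(p(\xi)<u\|p\|)\le u$ for every $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $r=\ln(\|p\|/p(z))$. Integrating between $m$ and $z$ and using log-concavity gives $1\ge|z-m|\|p\|\int_0^1e^{-ru}\rd u\ge|z-m|\|p\|/(1+r)$. For (b), integrate $\PP(|\xi-z|>r)\ge(1-2r\|p\|)^+$ over $r$. For (c), let $F$ be the distribution function. The function $p\circ F^{-1}$ has derivative $(\ln p)'\circ F^{-1}$, so it is concave on $(0,1)$. It therefore lies above a tent function of height $\|p\|$ with base $[0,1]$. Since $F(\xi)$ is uniform, (c) follows.
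\end{proof}

\subsection{A nonlinear model with Gaussian noise}

The first example of \citet{LDM} has the form
\[
X_{t+1}=f^\theta(X_t)+\sigma_WW_{t+1},\qquad Y_t=\phi X_t+\sigma_UU_t,
\]
with independent standard Gaussian noises. Let $(\phi,\sigma_W,\sigma_U)$ range over a compact subset of $(0,\infty)^3$, and suppose that $|f^\theta(x)|\le\rho|x|+C$ with $\rho<1$. Then $\max_{t\le T}|X_t|\le|X_0|+C(1+\max_{t\le T}|W_t|)$. So, with probability tending to one, all observations lie in $\mathsf K=[-C\sqrt{\ln T},C\sqrt{\ln T}]$.

Take $\lambda$ to be a multiple of Lebesgue measure. Both integrands in $\Upsilon$ are bounded, so $\Upsilon(\mathsf K)=O(\ln T)$. By Proposition~\ref{prop:noforget}, $1/\epsilon$ is bounded in probability whenever $\liminf N_T/(T\ln T)>0$. The same then holds under any contiguous data law.

\subsection{An autoregression observed in log-concave noise}

Let $\mu$ be a nondegenerate Gaussian law and
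\begin{equation}\label{eq:location}
X_{t+1}=\phi X_t+\sigma W_{t+1},\qquad Y_t=X_t+\xi_t ,
\end{equation}
where $\theta=(\phi,\sigma)$ ranges over a compact subset of $(-1,1)\times(0,\infty)$. The noises are independent, $W_t$ is standard Gaussian, and $\xi_t$ has density $e^{-\psi}$. We assume that $\psi$ is convex and $C^2$, and that
\begin{equation}\label{eq:noise}
\E[\psi'(\xi_0)^2]<\infty,\qquad \E\exp\Big\{\frac12\int_{-1}^1[\psi(\xi_0+v)-\psi(\xi_0)]\,\rd v\Big\}<\infty .
\end{equation}
Gaussian noise satisfies these conditions.

\begin{proposition}\label{prop:location}
The model \eqref{eq:location}--\eqref{eq:noise} satisfies \ref{H1}--\ref{H4}.
\end{proposition}

\begin{proof}
We use two classical facts. Marginals of log-concave functions are log-concave \citep{Prekopa}, so each $h_{s,t}$ is log-concave. A density $e^{-V}$ on $\mathbb R$ with $V''\ge c$ has variance at most $1/c$ \citep{BL}.

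\emph{Predictive densities.} Choose $0<c_-\le(1-\phi^2)/\sigma^2$ and $c_+\ge\sigma^{-2}$, for all $\theta$, such that the precision of $\mu$ lies in $[c_-,c_+]$. Write $\eta_t=e^{-V_t}$. We claim that
\begin{equation}\label{eq:curv}
c_-\le V_t''\le c_+ .
\end{equation}
Indeed, $V_{t+1}''(x)=\sigma^{-2}-\phi^2\sigma^{-4}\Var(X_t\mid X_{t+1}=x,Y_{0:t})$. By induction this variance is at most $(c_-+\phi^2/\sigma^2)^{-1}$. Hence $\sigma^{-2}\ge V_{t+1}''\ge(\sigma^2+\phi^2/c_-)^{-1}\ge c_-$. If $m_t$ is the mode of $\eta_t$, it follows that
\begin{equation}\label{eq:gauss}
c\,e^{-c_+(x-m_t)^2/2}\le\eta_t(x)\le Ce^{-c_-(x-m_t)^2/2}.
\end{equation}
The same induction applies to $\eta_t^x:=Q_{s,t}(x,\cdot)/h_{s,t}(x)$, the predictive law started from $X_s=x$.

\emph{Condition \ref{H1}.} Condition on $Y_{0:t-1}$. Then $\E[\chi_t]=\E[h_t(X_t)]$ is one plus the $\chi^2$ divergence of the law of $(X_t,Y_{t:T})$ from the product of its marginals. By the data processing inequality, this can only increase when $Y_{t:T}$ is replaced by $(Y_t,X_{t+1})$. Thus
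\[
\E[\chi_t]\le\E\int\frac{\eta_t(x)\,\rd x}{\int\eta_t(x-v)e^{-\Phi(v)}\rd v},\qquad
\Phi(v)=\psi(\xi_t+v)-\psi(\xi_t)+\frac{\phi vW_{t+1}}\sigma+\frac{\phi^2v^2}{2\sigma^2}.
\]
Put $z=V_t'(x)$, $\Phi_+=\int_0^1\Phi$ and $\Phi_-=\int_{-1}^0\Phi$. By \eqref{eq:curv}, $\eta_t(x-v)\ge\eta_t(x)e^{vz-c_+v^2/2}$ and $\rd x\le\rd z/c_-$. Jensen's inequality on $[0,1]$ and on $[-1,0]$ now gives
\[
\E[\chi_t]\le C\,\E\int\frac{\rd z}{e^{z/2-\Phi_+}+e^{-z/2-\Phi_-}}\le C\,\E\, e^{(\Phi_++\Phi_-)/2}.
\]
The term in $W_{t+1}$ cancels in $\Phi_++\Phi_-$, so the right side is bounded by \eqref{eq:noise}.

\emph{Condition \ref{H2}.} Fix $s<t$ and condition on $Y_{0:s-1}$. As is usual for location families, we introduce the ancillary statistic $\mathcal A=(Y_u-\phi^{u-s}Y_s)_{s<u<t}$. The pair $(\xi_s,\mathcal A)$ is independent of $(X_s,Y_{0:s-1})$. Let $\ell$ be the conditional density of $\xi_s$ given $\mathcal A$. Given $\mathcal A$, the observation $Y_s$ has density $q=\eta_s*\ell$, and
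\begin{equation}\label{eq:ancillary}
h_{s,t}(x)=\ell(Y_s-x)/q(Y_s),\qquad b_{s,t}=\|\ell\|/q(Y_s).
\end{equation}
In particular $\ell$ and $q$ are positive, $C^1$ and log-concave. Let $m_\ell$ be a mode of $\ell$.

We have $\|\ell\|^2\le(\int|\ell'|)^2\le\int\ell'^2/\ell$. The mean of the last integral is the Fisher information about $x$ in the law of $Y_{s:t-1}$ given $X_s=x$. The corresponding score is a conditional expectation of $\psi'(\xi_s)+\phi W_{s+1}/\sigma$. Hence
\begin{equation}\label{eq:fisher}
\E\|\ell\|^2\le C .
\end{equation}
Lemma~\ref{lem:lc}(b) at $z=m_s+m_\ell$, together with (a) and \eqref{eq:gauss}, gives $1/\|q\|\le C(1+1/\|\ell\|)$. By Lemma~\ref{lem:lc}(c),
\[
\PP(b_{s,t}>v\mid\mathcal A)\le\frac{\|\ell\|}{v\|q\|}\le\frac{C(1+\|\ell\|)}v .
\]
Taking expectations proves \ref{H2}. The only property of $\eta_s$ used here is \eqref{eq:curv}.

\emph{Condition \ref{H3}.} Let $s<t\le T$, condition on $Y_{0:s-1}$, and take $\ell$ associated with the pair $(s,T+1)$. Let $\PP_x$ be the law of $Y_{s:T}$ given $X_s=x$. Then $\rd\PP_x/\rd\PP=h_s(x)$, and \eqref{eq:fisher} also holds under $\PP_x$. By Lemma~\ref{lem:lc}(c), the set $\{\ell\ge\|\ell\|/2\}$ has length at least $1/(2\|\ell\|)$. So $b_s>v$ implies $2\|\ell\|\int\one\{h_s(x)>v/2\}\rd x\ge1$, and
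\[
\PP(b_s\wedge b_t>v)\le2\int I(x)\,\rd x,\qquad I(x)=\E_x\Big[\frac{\|\ell\|}{h_s(x)}\one\{h_s(x)>v/2,\ b_t>v\}\Big].
\]
We split the integral at $|x-m_s|=r:=\sqrt{(\ln v)/c_+}$. By the Cauchy--Schwarz inequality, $I(x)\le Cv^{-1}\PP_x(b_s>v/2)^{1/2}$. A second application, with \eqref{eq:gauss} and \ref{H2}, yields
\[
\int_{|x-m_s|\le r}I(x)\,\rd x\le\frac Cv\Big(\PP(b_s>v/2)\int_{|x-m_s|\le r}\frac{\rd x}{\eta_s(x)}\Big)^{1/2}\le Cr^{1/2}v^{-5/4}.
\]
For the remaining $x$, put $b_t^x=b_t/\eta_t^x(h_t)=b_th_{s,t}(x)/h_s(x)$. This is the quantity $b_t$ for the model started from $X_s=x$. The previous step therefore gives $\E_x[(b_t^x)^{1/2}\mid Y_{s:t-1}]\le C$. On the event in $I(x)$,
\[
\frac1{h_s(x)}\le\frac2v\Big(1\wedge\frac{b_t^x}{h_{s,t}(x)}\Big)\le\frac2v\Big(\frac{b_t^x}{h_{s,t}(x)}\Big)^{1/4}.
\]
Hence $I(x)\le Cv^{-1}(\E_x[h_{s,t}(x)^{-1/2}])^{1/2}$. Let $B=\{|Y_s-x|\le|x-m_s|/2\}$. The Cauchy--Schwarz inequality on $B$ and on $B^c$ gives
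\[
\E_x[h_{s,t}(x)^{-1/2}]\le\PP(B)^{1/2}+\PP_x(B^c)^{1/2}\le Ce^{-c|x-m_s|},
\]
because $X_s-m_s$ and $\xi_s$ have exponentially bounded tails. Altogether $\PP(b_s\wedge b_t>v)\le Cv^{-1}e^{-c\sqrt{\ln v}}$, which implies \ref{H3}.

\emph{Condition \ref{H4}.} We use a discrete-time version of the contraction argument of \citet{Whiteley}. The law $\eta_t^x$ is obtained from $x$ by transitions with densities proportional to $e^{-(z'-\phi z)^2/2\sigma^2}h_{u,t}(z')$, for $s<u<t$, followed by one transition $M$. Each of the former is stochastically monotone in $\phi z$. The derivative of its mean in $z$ is $\phi/\sigma^2$ times its variance, and the variance is at most $\sigma^2$. So each contracts the Wasserstein-1 distance by the factor $|\phi|$. The last transition is Gaussian, and we obtain
\[
2\tv{\eta_t^x-\eta_t^{x'}}\le|\phi|^{t-s}|x-x'|/\sigma .
\]
Now $\eta_t=\E[\eta_t^{X_s}\mid Y_{0:t-1}]$ and $|x-X_s|\le|Y_s-x-m_\ell|+|\xi_s-m_\ell|$, with $\ell$ as in \eqref{eq:ancillary}. By Lemma~\ref{lem:lc}(a),
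\[
\Delta_{s,t}=2\sup_xh_{s,t}(x)\tv{\eta_t^x-\eta_t}
\le C|\phi|^{t-s}\,b_{s,t}\Big(\frac1{\|\ell\|}+\E\big[|\xi_s-m_\ell|\bigm|Y_{0:t-1}\big]\Big).
\]
By Lemma~\ref{lem:lc}(a) and (b), the last factor has mean at most $C\E|\xi_s|$. Also $\E[b_{s,t}^{1/2}]\le C$ by \ref{H2}. The Cauchy--Schwarz inequality gives $\E[\Delta_{s,t}^{1/4}]\le C|\phi|^{(t-s)/4}$, and \ref{H4} follows.
\end{proof}

\subsection{The stochastic volatility model}

Let $X_t$ be as in \eqref{eq:location}, again with Gaussian $\mu$, and let $Y_t=\beta e^{X_t/2}U_t$ with independent standard Gaussian $U_t$. The parameter $(\phi,\sigma,\beta)$ ranges over a compact set $\Theta\subset(-1,1)\times(0,\infty)^2$.

\begin{corollary}\label{cor:sv}
Let the data law be contiguous to $\PP^{\theta_T}$, and let $N_T\ge2$. All limits of random quantities below are in probability.
\begin{enumerate}[label=(\roman*)]
\item $1/\Gap$ is bounded in probability if and only if $\liminf N_T/T>0$. Moreover, $\Gap\to1$ if and only if $N_T/T\to\infty$.
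\item $1/\epsilon$ is bounded in probability if $\liminf N_T/(T\ln T)>0$.
\item Suppose that $\phi\ge0$ on $\Theta$, and fix $k\ge1$. Then $d(k)\to0$ if and only if $N_T/(T\ln T)\to\infty$. If $N_T/T\to\infty$ and $N_T/(T\ln T)\to0$, then $d(k)\to1$ and $\epsilon\to0$, although $\Gap\to1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Replacing $Y_t$ by $\ln(Y_t^2/\beta^2)$ does not change the normalized weights. It turns the model into \eqref{eq:location}, with $\xi_t=\ln U_t^2$ and $\psi(z)=(e^z-z+\ln2\pi)/2$. The two expectations in \eqref{eq:noise} are $\E[(U_0^2-1)^2/4]$ and $\E\exp\{(\sinh1-1)U_0^2/2\}$, and both are finite. Parts (i) and (ii), and the sufficiency in (iii), follow from Proposition~\ref{prop:location} and Theorems~\ref{thm:necessary} and~\ref{thm:scaling}.

Let $\phi\ge0$. We claim that
\begin{equation}\label{eq:sumlower}
\PP^{\theta_T}\Big(\sum_{t=0}^Tb_t\ge c\,T\ln T\Big)\to1 .
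\end{equation}
Put $\kappa=1/(2-2\phi)$. Up to a constant factor, $h_{s,t}(x)$ is a mixture over $(z_u)$ of the functions $\exp\{-\sum_{u=s}^{t-1}\psi(Y_u-\phi^{u-s}x-z_u)\}$. Since $\psi'\ge-1/2$, the function $e^{\kappa x}h_{s,t}(x)$ is nondecreasing. By \eqref{eq:ancillary}, $e^{-\kappa z}\ell(z)$ is nonincreasing. Writing $F$ for distribution functions, we get $\ell\le\kappa F_\ell$, and by convolution $q\le\kappa F_q$. Given $\mathcal A$ and $Y_{0:s-1}$, the variable $F_q(Y_s)$ is uniform. Also $\|\ell\|\le\kappa$ and $\E\|\ell\|\ge\|e^{-\psi}\|$. Hence, for $v\ge1$,
\[
\PP(b_{s,t}>v\mid Y_{0:s-1})\ge\E\|\ell\|/(\kappa v)\ge c/v .
\]

Section~\ref{sec:proof3} shows that $L=\lceil C\ln T\rceil$ is a memory length with probability tending to one. For $s\le T-L$ put $H_s=b_{s,s+L}\wedge T^{1/4}$. Then $\E[H_s\mid Y_{0:s-1}]\ge c\ln T$. The variables $H_s-\E[H_s\mid Y_{0:s-1}]$ are uncorrelated at lags of at least $L$, so their sum has variance $O(LT^{3/2})$. When $L$ is a memory length, $b_s\ge H_s-1/2$ by \eqref{eq:memory} below. Chebyshev's inequality now proves \eqref{eq:sumlower}, and contiguity transfers it to the data law.

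For the bootstrap proposal $\sup_xS(x)=S_*$. If $N_T/T\to\infty$, Theorem~\ref{thm:main}(iii) and \eqref{eq:orders} therefore give
\[
d(k)=\PP(\mathrm{Poisson}(S_*)\ge k)+o_P(1),
\]
where $S_*\ge cT\ln T/N_T$ with probability tending to one. This proves the last assertion of (iii), since $\epsilon\le1-d(1)$. It also rules out $d(k)\to0$ along any subsequence on which $N_T/T\to\infty$ and $N_T=O(T\ln T)$. Theorem~\ref{thm:necessary} rules it out along any subsequence on which $N_T=O(T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Fix a memory length $L$ that attains $\delta$. Apply the definition of $\Delta_{s,t}$ to $h_t$ and to $h_t^2$. For $s+L\le t\le T$ this gives
\begin{equation}\label{eq:memory}
|h_{s,t}-h_s|\le\tfrac12,\qquad Q_{s,t}(h_t^2)\le h_{s,t}\chi_t+\tfrac12\le(h_s+1)\chi_t .
\end{equation}
For a path $x$ write
\[
a_t(x)=h_t(x_t)/n,\qquad A_s(x)=\sum_{t=s+1}^Ta_t(x),\qquad a_{-1}=1,
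\]
so that $S=A_{-1}$. Let $\Pi_s(x,\cdot)$ keep $x_{0:s}$ and draw the other coordinates from their conditional law under $\pi$, which is $h_s(x_s)^{-1}G_s(x_s)\prod_{t>s}M_t(y_{t-1},\rd y_t)G_t(y_t)$ with $y_s=x_s$. Set $\Pi_{-1}(x,\cdot)=\pi$. We will often use that $(T+1)/n\le\chi$, and that the sum of $b_t/n$ over $L$ consecutive times is at most $\gamma$.

\subsection{A lower bound that includes partial updates}

Fix the reference $x$. For a second path $\omega$, define by backward recursion
\begin{equation}\label{eq:F}
F_T=G_T,\qquad v_t=\frac{F_t(x_t)+F_t(\omega_t)}n,\qquad F_{t-1}=G_{t-1}(M_tF_t+v_t),
\end{equation}
and let $Z(\omega)=M_0(F_0)+v_0$. The function $F_t$ depends on $\omega$ only through $\omega_{t+1:T}$. The quantity $Z$ plays the role of the doubly conditional expectation of \citet{ALV}. Solving the recursion gives
\begin{equation}\label{eq:Fsolved}
F_t=h_t+\sum_{u=t+1}^Th_{t,u}v_u,\qquad Z(\omega)=1+\sum_{t=0}^Tv_t .
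\end{equation}
For $J\subset\{0,\dots,T\}$ let $m(J)=\max J$, with $m(\emptyset)=-1$, and
\[
\Lambda_J(\rd\omega)=\prod_{t\in J}\frac{G_t(x_t)}n\delta_{x_t}(\rd\omega_t)\prod_{t\notin J}M_t(\omega_{t-1},\rd\omega_t)G_t(\omega_t),
\]
where $\delta_{x_t}$ is a Dirac mass. This measure describes a path that jumps to the reference at the times in $J$.

\begin{lemma}\label{lem:jensen}
For every measurable set $D$ of paths,
\[
P(x,D)\ge\sum_J\int\frac{\one_D(x_{0:m(J)},\omega_{m(J)+1:T})}{Z(\omega)}\,\Lambda_J(\rd\omega).
\]
\end{lemma}

\begin{proof}
Set $\nu_T(z_{0:T})=\one_D(z_{0:T})$ and, for $t=T,\dots,0$,
\begin{align*}
\nu_{t-1}(z_{0:t-1},\rd\omega_{t:T})={}&M_t(z_{t-1},\rd\omega_t)G_t(\omega_t)\,\nu_t((z_{0:t-1},\omega_t),\rd\omega_{t+1:T})\\
&+n^{-1}\delta_{x_t}(\rd\omega_t)G_t(x_t)\,\nu_t(x_{0:t},\rd\omega_{t+1:T}).
\end{align*}
Expanding this recursion shows that the claimed lower bound is $\int\nu_{-1}(\rd\omega)/Z(\omega)$. Put
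\[
\Psi_t=\sum_{i=1}^NG_t(\zeta_t^i)\int\frac{\nu_t(\zeta^i_{0:t},\rd\omega_{t+1:T})}{\sum_{j=1}^NF_t(\zeta_t^j)},
\]
so that $\E\Psi_T=P(x,D)$.

Let $t\ge1$ and $\Sigma=\sum_jG_{t-1}(\zeta_{t-1}^j)$. Given $\cF_{t-1}$, the $n$ free particles are independent, and their endpoints have law $q=\Sigma^{-1}\sum_jG_{t-1}(\zeta^j_{t-1})M_t(\zeta^j_{t-1},\cdot)$. In the $i$th term of $\Psi_t$, condition also on $\zeta^i_{0:t}$ and write $\omega_t=\zeta_t^i$. For fixed $\omega_{t+1:T}$, the conditional mean of the denominator is at most
\[
nq(F_t)+F_t(x_t)+F_t(\omega_t)=\frac n\Sigma\sum_jF_{t-1}(\zeta^j_{t-1}).
\]
By Jensen's inequality, replacing the denominator by this quantity gives a lower bound. After integration, the terms $i\le n$ produce the first part of $\nu_{t-1}$ and the term $i=N$ produces the second. Thus $\E[\Psi_t\mid\cF_{t-1}]\ge\Psi_{t-1}$.

At $t=0$ the same argument applies with $q=M_0$, and the mean of the denominator is at most $nZ(\omega)$. This gives $\E\Psi_0\ge\int\nu_{-1}(\rd\omega)/Z(\omega)$.
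\end{proof}

\begin{lemma}\label{lem:Z}
$Z(\omega)\le\exp\{R+\chi+S(x)+S(\omega)\}$.
\end{lemma}

\begin{proof}
Put $Z_t=1+\sum_{u\ge t}v_u$ and $c_t=a_t(x)+a_t(\omega)+1/n$, so that $c_t\le3b_t/n$. Let $r_t$ be the part of the sum $R$ with $t_0=t$. Then, with $u\le T$ throughout,
\[
r_t=\sum_{t<u<t+L}\frac{3b_{t,u}}n\Big(\frac{3b_u}n+r_u\Big),\qquad
v_t\le c_tZ_{t+1}+\sum_{t<u<t+L}\frac{2b_{t,u}}n\,v_u .
\]
The inequality follows from \eqref{eq:Fsolved} and \eqref{eq:memory}. Since $Z_t$ is nonincreasing, backward induction gives $v_t\le(c_t+r_t)Z_{t+1}$. Hence $Z(\omega)=Z_0\le\prod_t(1+c_t+r_t)$, and the claim follows.
\end{proof}

Since $\Lambda_\emptyset=\pi$, the term $J=\emptyset$ of Lemma~\ref{lem:jensen} already proves Theorem~\ref{thm:main}(i). The next lemma uses the other terms. Its point is that summing over earlier jumps cancels the penalty caused by the early part of the reference.

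\begin{lemma}\label{lem:compare}
For every path $x$,
\[
P(x,\rd y)\ge e^{-7\delta}\sum_{s=-1}^Ta_s(x)\,e^{-A_s(x)-A_s(y)}\,\Pi_s(x,\rd y).
\]
\end{lemma}

\begin{proof}
The term $s=-1$ comes from $J=\emptyset$. Fix $s\ge0$. Among the sets with $m(J)=s$, keep those of the form $J=J'\cup\{s\}$, where $J'\subset\{0,\dots,s-L\}$ has all its gaps at least $L$. For $j\in J'$ let $j^+$ be the next element of $J$.

The measure $\Lambda_J$ is a product over the segments between jumps. The last segment $\omega_{s:T}$ has mass $a_s(x)$, and its normalized law is that of $y_{s:T}$ under $\Pi_s(x,\cdot)$. By \eqref{eq:memory}, the earlier segments have total mass
\[
\prod_{j\in J'}\frac{h_{j,j^+}(x_j)}n\ge\prod_{j\in J'}\alpha_j,\qquad \alpha_j=\frac{(h_j(x_j)-1)^+}n .
\]
Let $\Xi=\sum_{J'}\prod_{j\in J'}\alpha_j$. Write $\E'$ for expectation when $J'$ is drawn with probability $\prod_{j\in J'}\alpha_j/\Xi$, and $\omega_{0:s}$ is then drawn from the normalized $\Lambda_J$. By Lemma~\ref{lem:Z} and Jensen's inequality, the retained terms of Lemma~\ref{lem:jensen} contribute at least
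\begin{equation}\label{eq:contribution}
\Xi\,\exp\Big\{-R-\chi-S(x)-\E'\sum_{t=0}^sa_t(\omega)\Big\}\,a_s(x)\,e^{-A_s(y)}\,\Pi_s(x,\rd y).
\end{equation}

We first bound $\Xi$. Let $\Xi_j$ be the same sum restricted to subsets of $\{0,\dots,j\}$, with $\Xi_j=1$ for $j<0$. Then $\Xi_j=\Xi_{j-1}+\alpha_j\Xi_{j-L}\le e^{\alpha_j}\Xi_{j-1}$. Hence $1\ge\Xi_{j-L}/\Xi_{j-1}\ge1-\sum_{j-L<i<j}\alpha_i$. Using $\ln(1+u)\ge u-u^2$, we get $\ln(\Xi_j/\Xi_{j-1})\ge\alpha_j-\alpha_j\sum_{j-L<i\le j}\alpha_i$. Summing over $j\le s-L$ yields
\begin{equation}\label{eq:Xi}
\ln\Xi\ge\sum_{j\le s-L}\alpha_j-\gamma^2\ge\sum_{t=0}^sa_t(x)-\chi-\gamma-\gamma^2 .
\end{equation}

We next show that
\begin{equation}\label{eq:omega}
\E'\sum_{t=0}^sa_t(\omega)\le5\chi+\gamma+\gamma^2 .
\end{equation}
The times $s-L<t\le s$ contribute at most $\gamma$. Removing an element from an admissible $J'$ leaves it admissible, so $j\in J'$ has probability at most $\alpha_j\le b_j/n$. Therefore the times at distance less than $L$ from $J'$ contribute at most $\gamma^2$ on average.

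Consider any other time $t$, and let $u$ be the first element of $J$ after it. Then $h_{t,u}\le h_t+1/2$. If no element of $J$ precedes $t$, the mean of $h_t(\omega_t)$ given $J'$ is $\eta_t(h_th_{t,u})\le\chi_t+1/2$. Otherwise let $j$ be the last one that does. Since $\alpha_j>0$ we have $h_j(x_j)>1$, and by \eqref{eq:memory} the mean is
\[
\frac{Q_{j,t}(h_th_{t,u})(x_j)}{h_{j,u}(x_j)}\le\frac{(h_j(x_j)+1)\chi_t+h_j(x_j)/2}{h_j(x_j)/2}\le5\chi_t .
\]
This proves \eqref{eq:omega}. Insert \eqref{eq:Xi} and \eqref{eq:omega} into \eqref{eq:contribution}, and note that $R+7\chi+2\gamma+2\gamma^2\le7\delta$.
\end{proof}

\begin{lemma}\label{lem:u}
Let $u_s=\Pi_s(e^{-A_s})$. Then $u_{-1}\ge e^{-2\delta}$, and $e^{-a_s}u_s\ge e^{-2\delta}$ everywhere for $s\ge0$.
\end{lemma}

\begin{proof}
We have $\pi(A_{-1})=\chi$. By Jensen's inequality it therefore suffices to prove $\Pi_s(a_s+A_s)\le2\chi+\gamma$ for $s\ge0$. Let $y\sim\Pi_s(x,\cdot)$, and let $\tau$ be the first $t\ge s$ with $h_t(y_t)\ge1$, or $\infty$ if there is none. For $s\le t<\tau$ we have $a_t(y)\le1/n\le\chi_t/n$. The times $\tau\le t<\tau+L$ contribute at most $\gamma$. For $t\ge\tau+L$, the conditional mean of $h_t(y_t)$ given the path up to time $\tau$ is $Q_{\tau,t}(h_t^2)(y_\tau)/h_\tau(y_\tau)$. By \eqref{eq:memory} this is at most $2\chi_t$.
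\end{proof}

\subsection{The spectral gap}

The argument adapts the change-of-measure technique for martingales of bounded mean oscillation \citep[see][]{Kazamaki}, and includes a standard proof of the martingale Carleson embedding. In this subsection $\E$ is expectation under $\pi$, $\cG_t=\sigma(x_{0:t})$, and $\cG_{-1}$ is trivial. By density it is enough to consider bounded $f$ with $\E f=0$. Define
\[
\tilde f_t=\frac{\E[fe^{-A_t}\mid\cG_t]}{u_t},\qquad D_t=\tilde f_t-\tilde f_{t-1},\qquad
\rho_t=\frac{e^{-a_t}u_t}{u_{t-1}},\qquad \mathcal D=\sum_{t=0}^T\E D_t^2 .
\]
The sequence $(\tilde f_t)$ is the martingale of $f$ under the tilted law $\tilde\pi\propto e^{-S}\pi$. In particular $\tilde f_T=f$, $\E[\rho_t\mid\cG_{t-1}]=1$ and $\E[\rho_tD_t\mid\cG_{t-1}]=0$.

By Lemma~\ref{lem:compare}, orthogonality of the $D_t$ under $\tilde\pi$, and Lemma~\ref{lem:u},
\begin{align*}
e^{7\delta}\mathcal E(f)&\ge\sum_{s=-1}^T\E\big[a_su_s^2\Var_{\tilde\pi}(f\mid\cG_s)\big]
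=\sum_{-1\le s<t\le T}\E\big[a_su_se^{-(a_{s+1}+\dots+a_t)}u_tD_t^2\big]\\
&\ge e^{-4\delta}\sum_{t=0}^T\E\Big[D_t^2\sum_{s=-1}^{t-1}a_se^{-(a_{s+1}+\dots+a_{t-1})}\Big].
\end{align*}
Since $a_{-1}=1$ and $a_s\ge1-e^{-a_s}$, the inner sum is at least $1$ by telescoping. Thus
\begin{equation}\label{eq:ED}
\mathcal E(f)\ge e^{-11\delta}\mathcal D .
\end{equation}

It remains to bound $\E f^2$ in terms of $\mathcal D$. With $f_t=\E[f\mid\cG_t]$,
\begin{equation}\label{eq:split}
\E f^2=\sum_{t=0}^T\E[f_tD_t]=\sum_{t=0}^T\E[(f_t-f_{t-1})D_t]+\sum_{t=0}^T\E[f_{t-1}(1-\rho_t)D_t].
\end{equation}
By Lemma~\ref{lem:u}, $\E[(1-\rho_t)^2\mid\cG_{t-1}]\le e^{4\delta}\,\E[u_t^2-u_{t-1}^2\mid\cG_{t-1}]$. Let $f_t^*=\max_{s\le t}f_s^2$, so that $f^*_{-1}=0$. Summation by parts, the identity $u_T=1$ and Doob's inequality give
\begin{align*}
\sum_{t=0}^T\E[f_{t-1}^2(1-\rho_t)^2]&\le e^{4\delta}\,\E\sum_{t=0}^Tf^*_{t-1}(u_t^2-u_{t-1}^2)
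=e^{4\delta}\,\E\sum_{t=0}^T(f_t^*-f^*_{t-1})(1-u_t^2)\\
&\le e^{4\delta}(1-e^{-4\delta})\,\E f_T^*\le16\delta e^{4\delta}\,\E f^2 .
\end{align*}
Applying the Cauchy--Schwarz inequality to both sums in \eqref{eq:split}, we obtain
\[
\E f^2\le(1+4\sqrt\delta\,e^{2\delta})^2\,\mathcal D\le e^{4\delta}(1+4\sqrt\delta)^2\,\mathcal D .
\]
Together with \eqref{eq:ED}, this proves (ii).

\subsection{The Poisson approximation}

Put $p_{-1}=e^{-A_{-1}}$ and $p_s=(1-e^{-a_s})e^{-A_s}$ for $s\ge0$. These sum to one, so $\bar P(x,\cdot)=\sum_sp_s(x)\Pi_s(x,\cdot)$ is a Markov kernel. By Lemma~\ref{lem:compare}, both $P(x,\rd y)$ and $\bar P(x,\rd y)$ dominate $e^{-7\delta}\sum_sp_s(x)e^{-A_s(y)}\Pi_s(x,\rd y)$. By Lemma~\ref{lem:u} this measure has mass at least $e^{-9\delta}$. Hence
\begin{equation}\label{eq:Pbar}
\sup_x\tv{P(x,\cdot)-\bar P(x,\cdot)}\le9\delta .
\end{equation}

Fix $x$. For $z\ge0$ let $s(z)=\min\{s\ge-1:A_s(x)\le z\}$. Let $\tau_0=0$, let $\tau_1<\tau_2<\cdots$ be the arrival times of a Poisson process of rate one, and put $\mu_k=\E[\Pi_{s(\tau_k)}(x,\cdot)]$. Then $\mu_0$ is the point mass at $x$, and $\PP(s(\tau_1)=r)=p_r(x)$.

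Fix $z$ and write $s=s(z)$. If $y_{0:s}=x_{0:s}$ and $r\le s$, then $p_r(y)=p_r(x)e^{A_s(x)-A_s(y)}$ and $\Pi_r(y,\cdot)=\Pi_r(x,\cdot)$. Therefore
\begin{equation}\label{eq:step}
\Pi_s\bar P(x,\cdot)\ge u_s(x)e^{A_s(x)}\sum_{r\le s}p_r(x)\Pi_r(x,\cdot)\ge e^{-2\delta}\,\E[\Pi_{s(z+\tau_1)}(x,\cdot)].
\end{equation}
To check the last inequality for $s=-1$, note that the middle term is $u_{-1}\pi$. For $s\ge0$, use Lemma~\ref{lem:u} together with $z<A_s(x)+a_s(x)$, $s(z+\tau_1)\le s$ and $\PP(s(z+\tau_1)=r)\le e^zp_r(x)$.

Averaging \eqref{eq:step} over the law of $\tau_k$ gives $\tv{\mu_k\bar P-\mu_{k+1}}\le2\delta$. With \eqref{eq:Pbar} and induction, $\tv{P^k(x,\cdot)-\mu_k}\le11k\delta$. Finally, $\mu_k$ equals $\PP(\tau_k\ge S(x))\,\pi$ plus a measure carried by the $\pi$-null set $\{y:y_0=x_0\}$. So
\[
\tv{\mu_k-\pi}=\PP(\tau_k<S(x))=\PP(\mathrm{Poisson}(S(x))\ge k),
\]
which proves (iii). \qed

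\section{Proof of Theorem~\ref{thm:necessary}}\label{sec:proof2}

The proof follows the loss of ancestral diversity, as in the classical computation of heterozygosity in the Wright--Fisher model. Choose $B$ with $\pi_0(B)=1/2$ and let $f(x)=\one_B(x_0)$. For the ordinary particle filter put
\[
H_t=\Gamma_t(1),\qquad p_t=\Gamma_t(f)/H_t,\qquad K_t=\E[H_tp_t(1-p_t)],
\]
with $H_{-1}=1$ and $p_{-1}=1/2$. Both $H_t$ and $H_tp_t$ are martingales, and $\mathcal E(f)=K_T$ by \eqref{eq:duality}. The martingale property and the Cauchy--Schwarz inequality give
\[
K_{t-1}-K_t=\E[H_t(p_t-p_{t-1})^2]\ge\big(\E|H_t(p_t-p_{t-1})|\big)^2 .
\]

By the definition of $\Gamma_t$, we can write $H_t(p_t-p_{t-1})=\Gamma_t(f-p_{t-1})=N^{-1}\sum_i\xi_i$. Given $\cF_{t-1}$, the $\xi_i$ are independent, identically distributed and centered, with absolute mean $\Gamma_{t-1}(|f-p_{t-1}|)=2H_{t-1}p_{t-1}(1-p_{t-1})$. Here $\Gamma_{-1}=\pi$. For independent random signs $\varepsilon_i$, Khintchine's inequality states that $\E|\sum\varepsilon_ic_i|\ge(\frac12\sum c_i^2)^{1/2}$ \citep{Szarek}. Symmetrization therefore gives, conditionally on $\cF_{t-1}$,
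\[
\E\Big|\sum_i\xi_i\Big|\ge\frac12\E\Big|\sum_i\varepsilon_i\xi_i\Big|\ge\frac1{\sqrt8}\,\E\Big(\sum_i\xi_i^2\Big)^{1/2}\ge\sqrt{N/8}\;\E|\xi_1| .
\]
It follows that $K_{t-1}-K_t\ge K_{t-1}^2/(2N)$, and so $1/K_t\ge1/K_{t-1}+1/(2N)$. Since $K_{-1}=\Var_\pi f=1/4$, we get
\[
\Gap\le4K_T\le8N/(8N+T+1).
\]
For $\bar f=f-1/2$, positivity of $P$ and Jensen's inequality for the spectral measure give $\pi(\bar fP^k\bar f)\ge\frac14(1-4K_T)^k$. The left side is at most $d(k)/2$. \qed

\section{Proofs of Theorem~\ref{thm:scaling} and Proposition~\ref{prop:noforget}}\label{sec:proof3}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Parts (i) and (ii) follow from \eqref{eq:orders} and Theorem~\ref{thm:main}. Contiguity preserves boundedness in probability, so it suffices to prove \eqref{eq:orders} under $\PP=\PP^{\theta_T}$. By \ref{H2}, for $v\ge1$,
\begin{equation}\label{eq:trunc}
\PP(\max_tb_t>v)\le C(T+1)/v,\qquad \E[b_t\wedge v]\le1+C\ln v,\qquad \E[(b_t\wedge v)^2]\le2Cv .
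\end{equation}
Taking $v=T^2$ gives $\sum_tb_t=O_P(T\ln T)$, which is the bound on $S_*$. Taking $v$ to be a large multiple of $T$ gives $\sum_tb_t^2=O_P(T^2)$. By \ref{H1}, $\chi=O_P(T/n)$.

Let $L=\lceil7\ln T/\ln(1/\rho)\rceil$. By \ref{H4} and a union bound, the probability that $\Delta_{s,t}>T^{-4}/2$ for some pair with $t-s\ge L$ is $O(T^6\rho^L)=O(1/T)$. Also $\max_tb_t\le T^2$ with probability tending to one. So $L$ is a memory length with probability tending to one. It remains to bound $\gamma$ and $R$ for this $L$.

Cut $\{0,\dots,T\}$ into consecutive blocks of length $L$, the last possibly shorter. Let $\beta_j$ be the sum of $b_t$ over the $j$th block. Then $n^2\gamma^2\le3\sum_j\beta_j^2$. Take $v=T/L$. By \ref{H3}, the probability that some block contains two values $b_t>v$ is
\[
O\big(TL/(v\ln^3v)\big)=O(1/\ln T).
\]
Outside this event,
\[
\sum_j\beta_j^2\le2L\sum_t(b_t\wedge v)^2+2\sum_tb_t^2 .
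\]
The first term has mean $O(LTv)=O(T^2)$ by \eqref{eq:trunc}. Hence $\gamma=O_P(T/n)$. Since $T/n$ is bounded, also $\gamma^2=O_P(T/n)$.

Finally, \ref{H2} gives $\E[(3b_{s,t})^{3/4}\mid Y_{0:s-1}]\le C'$ for some constant $C'$, and $b_{s,t}$ is a function of $Y_{0:t-1}$. Subadditivity of $u\mapsto u^{3/4}$ and successive conditioning yield
\[
\E[R^{3/4}]\le(T+1)\sum_{k\ge1}L^k(C'n^{-3/4})^{k+1}=O(TLn^{-3/2}).
\]
Thus $R=O_P((TL)^{4/3}n^{-2})=o_P(T/n)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noforget}]
For $I\subset\{0,\dots,T\}$ and $i\in I$, let $i^+$ be the next element of $I\cup\{T+1\}$. The term $J=\emptyset$ of Lemma~\ref{lem:jensen}, together with \eqref{eq:F} and \eqref{eq:Fsolved}, gives
\[
\epsilon^{-1}\le\sup_\omega Z(\omega)\le\sum_I\prod_{i\in I}\frac{2b_{i,i^+}}n .
\]
The numerator in \eqref{eq:h-hmm} is at most $\bar w(Y_s)$ if $t=s+1$. Otherwise it is at most
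\[
\bar w(Y_s)\int\lambda(\rd z)\,g(z,Y_{s+1})\,p(Y_{s+2:t-1}\mid X_{s+1}=z).
\]
The denominator is the conditional density of $Y_{s:t-1}$, so it cancels on integration. This gives
\[
\E\big[b_{s,t}\one\{Y_{s:t-1}\in\mathsf K^{t-s}\}\bigm|Y_{0:s-1}\big]\le\Upsilon(\mathsf K).
\]
By successive conditioning, the term indexed by $I$, restricted to $\{Y_{0:T}\in\mathsf K^{T+1}\}$, has mean at most $(2\Upsilon(\mathsf K)/n)^{|I|}$. Summing over $I$ proves the claim.
\end{proof}

\end{document}
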